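\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dr}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Riem}{\operatorname{Riem}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mtr}{\operatorname{\mathfrak{tr}}}
\newcommand{\ax}{\operatorname{ax}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\prin}{\mathrm{prin}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\HL}{\boldsymbol{\Delta}}

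\begin{document}

\title{The asymmetry operator for curl:\\ a short proof via the Bianchi identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Capoferri and Vassiliev proved that, on a closed oriented Riemannian
3-manifold, the matrix trace of the sign of $\curl$ is a pseudodifferential
operator of order $-3$, and they found its principal symbol. We give a short
proof which can be checked by hand. It reduces the theorem to the linear
Taylor term of the antisymmetric part of one heat coefficient, and the
cancellations come from the two Bianchi identities. The same calculation shows
that the regularised trace exists and equals the eta invariant.

\medskip
\noindent\textbf{2020 MSC classes:} primary 58J50; secondary 58J28, 58J35, 58J40.
\end{abstract}

\tableofcontents

\section{Main results}
\label{sec:main}

Let $(M,g)$ be a closed, connected and oriented Riemannian 3-manifold, and let
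$\HL:=-(\dr\delta+\delta\dr)$ be the Hodge Laplacian on 1-forms. The operator
$\curl:=*\dr$ respects the Hodge decomposition: it annihilates exact and
harmonic forms, and on coexact forms it is symmetric with $\curl^2=-\HL$.
Diagonalising it in each eigenspace of $\HL$, one obtains an orthonormal basis
of the coexact forms consisting of smooth real forms $u_j$ with
$\curl u_j=\lambda_ju_j$ and $\lambda_j\ne0$.

The $\lambda_j$ need not be symmetric about zero. Following Atiyah, Patodi and
Singer \cite{APS}, one measures the imbalance by the local and global eta
functions
\begin{equation}
\label{eta}
\eta^\loc_{\curl}(x;s):=\sum_j\frac{\sgn\lambda_j}{|\lambda_j|^s}\,\|u_j(x)\|^2,
\qquad
\eta_{\curl}(s):=\sum_j\frac{\sgn\lambda_j}{|\lambda_j|^s}\,,
\end{equation}
continued analytically from large $\operatorname{Re}s$ to $s=0$. Capoferri and
Vassiliev \cite{CV1} replaced these numbers by an operator. Our purpose is to
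give a simpler proof of their results, which we now recall.

\begin{definition}
\label{def:P}
We write $P_0$ for the orthogonal projection onto exact 1-forms, and $P_\pm$
for the orthogonal projection onto the closed span of the $u_j$ with
$\pm\lambda_j>0$.
\end{definition}

Let $\rho$ be the Riemannian density. Schwartz kernels are taken with respect
to $\rho(y)\,\dr y$. Let $Z(y,x)$ be parallel transport from $y$ to $x$ along
the shortest geodesic. Fix any smooth function $\chi$ on $[0,+\infty)$ which
equals $1$ near zero and whose support lies strictly below the injectivity
radius.

\begin{definition}
\label{def:A}
If $Q$ acts on 1-forms and has kernel $\mathfrak q_\alpha{}^\beta(x,y)$, its
\emph{matrix trace} $\mtr Q$ is the scalar operator with kernel
\[
\mathfrak q_\alpha{}^\beta(x,y)\,Z_\beta{}^\alpha(y,x)\,\chi(\dist(x,y)).
\]
The \emph{asymmetry operator} is $A:=\mtr(P_+-P_-)$. Its kernel is denoted by
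$\mathfrak a(x,y)$.
\end{definition}

The first result describes the projections. Here and below
$E_{\alpha\beta\gamma}:=\rho\,\varepsilon_{\alpha\beta\gamma}$.

\begin{theorem}[{\cite[Theorem~1.3]{CV1}}]
\label{thm:P}
\leavevmode
\begin{enumerate}[(a)]
\item Each of $P_0$, $P_\pm$ is a classical pseudodifferential operator of
order zero.
\item The principal symbols are
\[
[(P_0)_\prin]_\alpha{}^\beta=\frac{\xi_\alpha\xi^\beta}{\|\xi\|^2}\,,
\qquad
[(P_\pm)_\prin]_\alpha{}^\beta=\frac12\left(\delta_\alpha{}^\beta
-\frac{\xi_\alpha\xi^\beta}{\|\xi\|^2}
\pm\frac{i\,E_\alpha{}^{\gamma\beta}\xi_\gamma}{\|\xi\|}\right).
\]
\item The subprincipal symbols \eqref{sub} of all three operators vanish.
\end{enumerate}
\end{theorem}

The central result is that the matrix trace lowers the order by three.

\begin{theorem}[{\cite[Theorem~1.4]{CV1}}]
\label{thm:A}
The operator $A$ is classical pseudodifferential of order $-3$, with
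\begin{equation}
\label{Aprin}
A_\prin(x,\xi)=-\frac1{2\|\xi\|^5}\,E^{\alpha\beta\gamma}(x)\,
\nabla_\alpha\Ric_\beta{}^\mu(x)\,\xi_\gamma\xi_\mu\,.
\end{equation}
\end{theorem}

Order $-3$ falls just short of guaranteeing a trace. Averaging over small
geodesic spheres $\mathbb S_r(x)$ provides a substitute.

\begin{theorem}[{\cite[Theorem~1.6]{CV1}, \cite[Theorem~2.1]{CV2}}]
\label{thm:trace}
\leavevmode
\begin{enumerate}[(a)]
\item The kernel $\mathfrak a$ is bounded, and is smooth where $x\ne y$. The
limit
\[
\psi^\loc_{\curl}(x):=\lim_{r\to0^+}\frac1{4\pi r^2}
\int_{\mathbb S_r(x)}\mathfrak a(x,y)\,\dr S_y
\]
exists at every $x\in M$, is real, and depends continuously on $x$.
\item We have $\psi^\loc_{\curl}(x)=\eta^\loc_{\curl}(x;0)$ and
$\int_M\psi^\loc_{\curl}\,\rho\,\dr x=\eta_{\curl}(0)$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:A} in \cite[Section~6]{CV1} constructs the
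symbols of $P_\pm$ recursively. The recursion is run for 6 model metrics at
degree $-2$ and for 24 at degree $-3$, and parallel transport is handled by
separate lemmata. A second derivation \cite[Appendix~G]{CV1} starts from
$P_+-P_-=\curl\,(-\HL)^{-1/2}$. It expands the symbols of $(-\HL)^{\pm1/2}$ to
four terms and suggests computer algebra for the last step. Pseudodifferential
methods are also used in \cite{CV2}, which treats a one-parameter family
containing $A$, and in \cite{CCD}, which treats the Dirac operator in a
radially parallel frame.

We start from the same formula for $P_+-P_-$, but express it through the heat
semigroup, a tool which \cite{CV1} chooses to avoid. This brings three
simplifications.
\begin{enumerate}
\item In a radially parallel frame, $Z$ is the identity and the leading heat
coefficient is scalar. No expansion of parallel transport is required.
\item Symmetric matrices drop out of the calculation. As a result, all that we
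use about the Taylor expansion of the metric is
$g_{ij}=\delta_{ij}+O(|y|^2)$, and there are no cases to enumerate.
\item A single formula, Proposition~\ref{prop:key}, gives the order, the
principal symbol, the regularised trace and its relation to the eta invariant.
\end{enumerate}

Besides textbook Riemannian geometry and pseudodifferential calculus, we use
two general theorems: Seeley's theorem on complex powers and the existence of
the heat kernel expansion. Both are stated where they are needed. No result of
\cite{CV1,CV2} is assumed.

The techniques are classical. Calculating with heat kernels in a radially
parallel frame is standard in local index theory \cite{ABP,BGV}. The Taylor
term behind formula \eqref{U1} is well known in the Schwinger--DeWitt calculus
\cite{DeWitt}; see \cite[Section~2.2]{GSZ}. On the diagonal, the corresponding
cancellations for Dirac operators are those of Bismut and Freed \cite{BF}; see
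also Branson and Gilkey \cite{BG}. B\"ar and Strohmaier \cite{BS} relate the
eta invariant to the regular part of another singular kernel, the Feynman
propagator. For $\curl$, Bracchi, Capoferri and Vassiliev \cite{BCV} obtain
finer information on the diagonal from the wave propagator, and mention the
methods of \cite{BG} as an alternative. What we add is the off-diagonal formula
of Proposition~\ref{prop:key} and the deduction of Theorems~\ref{thm:A}
and~\ref{thm:trace} from it.

\subsection*{Structure of the paper}
\addcontentsline{toc}{subsection}{Structure of the paper}

Section~\ref{sec:P} proves Theorem~\ref{thm:P}, of which only part (a) is used
afterwards. Section~\ref{sec:heat} contains the geometric calculation.
Theorem~\ref{thm:A} is deduced in Section~\ref{sec:A}, and
Theorem~\ref{thm:trace} in Section~\ref{sec:trace}.

\subsection*{Notation}
\addcontentsline{toc}{subsection}{Notation}

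In the proofs we fix $x\in M$ and use positively oriented normal coordinates
$y$ centred at $x$. We let $e_1,e_2,e_3$ be the orthonormal frame which equals
$\partial_1,\partial_2,\partial_3$ at $x$ and is parallel along geodesics
issuing from $x$. Both $\nabla e_a$ and the Christoffel symbols vanish at $x$,
so
\begin{equation}
\label{normal}
g_{ij}=\delta_{ij}+O(|y|^2),\qquad\rho=1+O(|y|^2),\qquad
e_a=\partial_a+O(|y|^2).
\end{equation}
Greek indices refer to arbitrary coordinates, and Latin ones to the above
coordinates or frame. Repeated indices are summed. Curvature components with
Latin indices are evaluated at $x$.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
\hline
\textbf{Symbol}&\textbf{Description}\\
\hline\hline
$\|\cdot\|$, $|\cdot|$&Riemannian and Euclidean norms\\
$\varepsilon_{abc}$&Sign of the permutation $(a,b,c)$, zero if an index repeats\\
$\Riem_{abij}$&$g(e_a,[\nabla_i,\nabla_j]e_b)$, with $\Ric_{ij}=\Riem_{kikj}$ as in \cite{CV1}\\
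$C_{ai}$&$\varepsilon_{abc}\nabla_b\Ric_{ci}$\\
$\ax_aU$&$\varepsilon_{abc}U_{bc}$, the axial vector of a $3\times3$ matrix $U$\\
$G_t(y)$&$(4\pi t)^{-3/2}e^{-|y|^2/(4t)}$\\
$\Delta$&$-\delta\dr$ acting on functions\\
\hline
\end{tabular}
\end{center}

\section{The projection operators}
\label{sec:P}

Let $B:=(-\HL)^{-1/2}$, taken to be zero on harmonic forms. By Seeley's theorem
\cite{Seeley}, $B$ is a classical pseudodifferential operator of order $-1$
with principal symbol $\|\xi\|^{-1}I$.

\begin{proof}[Proof of Theorem~\ref{thm:P}, (a) and (b)]
Testing on eigenforms gives
\begin{equation}
\label{P}
P_0=\dr\delta B^2,\qquad P_+-P_-=\curl B,\qquad
P_++P_-=\operatorname{Id}-P_0-P_{\mathcal H}\,,
\end{equation}
where the projection $P_{\mathcal H}$ onto harmonic forms is smoothing. Both
claims follow, because $\dr\delta$ and $\curl$ have principal symbols
$\xi_\alpha\xi^\beta$ and $iE_\alpha{}^{\gamma\beta}\xi_\gamma$ respectively.
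\end{proof}

For an operator $Q$ on 1-forms with left symbol $q_m+q_{m-1}+\dots$, the
subprincipal symbol of \cite[Definition~3.2]{CV1} is, in matrix notation,
\begin{equation}
\label{sub}
Q_\sub:=q_{m-1}+\frac i2(q_m)_{x^\gamma\xi_\gamma}
+\frac i2\bigl(N_\gamma(q_m)_{\xi_\gamma}+(q_m)_{\xi_\gamma}N_\gamma\bigr),
\end{equation}
where $[N_\gamma]_\mu{}^\nu:=\frac12\Gamma^\alpha{}_{\gamma\alpha}
\delta_\mu{}^\nu-\Gamma^\nu{}_{\gamma\mu}$.

\begin{proof}[Proof of Theorem~\ref{thm:P}(c)]
We first reduce to normal coordinates, by the argument of
\cite[Section~3]{CV1}. The matrix $S_a{}^\nu:=\rho^{1/2}e_a{}^\nu$ turns
1-forms into columns of half-densities. Since $\nabla e_a=0$ at $x$, we have
$S^{-1}S_{x^\gamma}=N_\gamma$ there, in any coordinates. The operator
$SQS^{-1}$ has leading symbol $\tilde q_m=Sq_mS^{-1}$, and at $x$ its next term
is $\tilde q_{m-1}=S(q_{m-1}+i(q_m)_{\xi_\gamma}N_\gamma)S^{-1}$. Hence, at $x$,
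\[
SQ_\sub S^{-1}=\tilde q_{m-1}+\tfrac i2(\tilde q_m)_{x^\gamma\xi_\gamma}\,.
\]
The right-hand side is the usual subprincipal symbol on half-densities, which
is independent of coordinates \cite[Section~5.2]{DH}. So it suffices to check
the vanishing of $Q_\sub$ at the origin of normal coordinates.

Call $Q$ \emph{flat} if $\partial_yq_m=0$ and $q_{m-1}=0$ at the origin. This
implies $Q_\sub=0$ there. The second term in the symbol of a product $QR$ is
\[
q_mr_{n-1}+q_{m-1}r_n-i\,\partial_\xi q_m\cdot\partial_yr_n\,,
\]
so products of flat operators are flat. The operators $\curl$, $\dr\delta$ and
$\HL$ are flat because $\partial g(0)=0$. The principal symbol of $B$ is
stationary in $y$ at the origin, and the product formula applied to
$-B^2\HL=\operatorname{Id}-P_{\mathcal H}$ gives $2|\xi|\,b_{-2}(0,\xi)=0$.
Thus $B$ is flat, and by \eqref{P} so are $P_0$ and $P_\pm$.
\end{proof}

\section{Trace of the curl of the heat kernel}
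\label{sec:heat}

We shall repeatedly use two consequences of the antisymmetry of $\varepsilon$:
\begin{equation}
\label{tracefree}
\ax_aU=0\quad\text{for symmetric }U,\qquad C_{aa}=0.
\end{equation}

\subsection{The connection in the radial frame}

Identify a 1-form $u$ with the column of its components $u(e_a)$. Then
$\nabla_j=\partial_j+\omega_j$, where the matrices
$(\omega_j)_{bc}=g(e_b,\nabla_je_c)$ are antisymmetric and $y^j\omega_j=0$.
Write $\omega:=\omega_j\,\dr y^j$.

\begin{lemma}
\label{lem:omega}
We have
\[
\ax_a\omega(e_a)=O(|y|^3),\qquad
\ax_a(\partial_j\omega_j)=-\tfrac23\,C_{ai}\,y^i+O(|y|^2).
\]
\end{lemma}

\begin{proof}
Contracting the curvature
$F_{ij}=\partial_i\omega_j-\partial_j\omega_i+[\omega_i,\omega_j]$ with $y^i$
gives $(1+y^i\partial_i)\,\omega_j=y^iF_{ij}$. The operator $1+y^i\partial_i$
multiplies a homogeneous polynomial of degree $n$ by $n+1$, so
\[
(\omega_j)_{bc}=\tfrac12\Riem_{bcij}\,y^i
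+\tfrac13\nabla_k\Riem_{bcij}\,y^iy^k+O(|y|^3).
\]
By the first Bianchi identity, both explicit terms vanish on contraction with
$\varepsilon_{jbc}$. Since $\omega(e_a)=\omega_a+O(|y|^3)$ by \eqref{normal},
the first claim follows. By the contracted second Bianchi identity,
\[
(\partial_j\omega_j)_{bc}=\tfrac13\nabla_j\Riem_{bcij}\,y^i+O(|y|^2)
=\tfrac13(\nabla_c\Ric_{bi}-\nabla_b\Ric_{ci})\,y^i+O(|y|^2).
\]
Contracting with $\varepsilon_{abc}$ gives the second claim.
\end{proof}

\subsection{The first two heat coefficients}

Let $K_t(y)$ be the matrix, in the frame $e_a$, of the kernel of $e^{t\HL}$ at
$(y,x)$. Its columns are 1-forms in $y$. We use the
Minakshisundaram--Pleijel expansion, which holds for every Laplace type
operator on a closed manifold; see \cite[Theorems~2.26 and~2.30]{BGV}, where it
is written for half-densities. In our frame it states that
\begin{equation}
\label{heat}
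K_t\sim G_t\sum_{k\ge0}t^kU_k\quad\text{as }t\to0^+,
\end{equation}
with smooth matrix functions $U_k(y)$ satisfying
\begin{equation}
\label{transport}
U_0=\rho^{-1/2}I,\qquad
(k+y^i\partial_i)(\rho^{1/2}U_k)=\rho^{1/2}\HL U_{k-1}\quad(k\ge1).
\end{equation}
Here $\sim$ means that, for each $l$, every sufficiently long partial sum has
error $O(t^l)$ in $C^l$ on the support of $\chi(|y|)$. These estimates, and the
$C^l$ norms of each $U_k$, are uniform in $x$.

\begin{lemma}
\label{lem:coefficients}
We have $\tr\curl K_t\sim G_t\sum_{k\ge0}t^kf_k$, where the $f_k$ are smooth
and
\[
f_0(y)=\tfrac16\,C_{ab}\,y^ay^b+O(|y|^3),\qquad f_1(0)=0.
\]
\end{lemma}

\begin{proof}
The Weitzenb\"ock formula
$\HL=\rho^{-1}(\partial_i+\omega_i)\,\rho g^{ij}(\partial_j+\omega_j)-\Ric$
gives
\[
\rho^{1/2}\HL U_0=\partial_i(g^{ij}\omega_j)
+\bigl[\rho^{1/2}(\Delta\rho^{-1/2})\,I+g^{ij}\omega_i\omega_j-\Ric\bigr].
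\]
The matrix in square brackets is symmetric, and
$\partial_i(g^{ij}\omega_j)=\partial_j\omega_j+O(|y|^2)$. So \eqref{transport}
and Lemma~\ref{lem:omega} give
$(1+y^i\partial_i)(\rho^{1/2}\ax_aU_1)=-\frac23C_{ai}y^i+O(|y|^2)$, that is,
\begin{equation}
\label{U1}
\ax_aU_1=-\tfrac13\,C_{ai}\,y^i+O(|y|^2).
\end{equation}

Since $(\curl u)_c=\varepsilon_{cab}(\nabla_{e_a}u)_b$, we have
$\tr\curl U=\ax_a(\nabla_{e_a}U)$ for any matrix function $U$. Apply this to
\eqref{heat}. The coefficient of $t^{-1}G_t$ vanishes because $U_0$ is
symmetric, and the coefficient of $t^kG_t$ is
\[
f_k=e_a(\ax_aU_k)+\ax_a\bigl(\omega(e_a)U_k\bigr)
-\tfrac14\,e_a(|y|^2)\ax_aU_{k+1}\,.
\]
For $k=0$ the first term is zero, the second is $O(|y|^3)$ by
Lemma~\ref{lem:omega}, and the third is $\frac16C_{ab}y^ay^b+O(|y|^3)$ by
\eqref{U1}. For $k=1$ and $y=0$ only the first term survives, and it equals
$-\frac13C_{aa}=0$.
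\end{proof}

\subsection{The matrix trace}

Let $\mathfrak h_t(x,y)$ be the kernel of $\mtr(\curl e^{t\HL})$. In our frame
$Z$ is the identity matrix, so
\begin{equation}
\label{h}
\mathfrak h_t(x,y)
=\chi(|y|)\sum_j\lambda_je^{-t\lambda_j^2}\,[u_j]_a(0)\,[u_j]_a(y)
=\chi(|y|)\tr\curl K_t(y).
\end{equation}
This is a smooth real function on $M\times M$. The $|\lambda_j|$ are bounded
away from zero, so on $t\ge1$ it decays exponentially in $t$, in every $C^l$
norm. In the next statement we extend it by zero to all $y\in\mathbb R^3$.

\begin{proposition}
\label{prop:key}
For $0<t\le1$ we have
\begin{equation}
\label{key}
\mathfrak h_t(x,y)\,\rho(y)=\tfrac16\,C_{ab}\,y^ay^b\,G_t(y)+R_t(y/\sqrt t\,),
\end{equation}
where $R_t$ is bounded in the Schwartz space $\mathcal S(\mathbb R^3)$,
uniformly in $t$ and $x$.
\end{proposition}

\begin{proof}
Multiply the expansion of Lemma~\ref{lem:coefficients} by
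$\chi\rho=1+O(|y|^2)$ and subtract $\frac16C_{ab}y^ay^bG_t$. This leaves a
truncation error and finitely many terms $t^kG_t\beta_k$. Each $\beta_k$ is
smooth and equals a polynomial of degree at most two outside a ball. Moreover,
$\beta_0=O(|y|^3)$ and $\beta_1=O(|y|)$. In the variable $z=y/\sqrt t$ these
terms become
\[
(4\pi)^{-3/2}e^{-|z|^2/4}\;t^{k-3/2}\beta_k(\sqrt t\,z).
\]
By Taylor's formula, $t^{k-3/2}\beta_k(\sqrt t\,z)$ and each of its
$z$-derivatives are $O((1+|z|)^3)$, uniformly for $t\le1$. Hence these terms
are bounded in $\mathcal S$. The truncation error is supported where
$|z|=O(t^{-1/2})$ and is $O(t^l)$ in $C^l$, with $l$ as large as we please. Any
given Schwartz seminorm of it is therefore bounded once enough terms are kept.
\end{proof}

\section{The asymmetry operator}
\label{sec:A}

\subsection{The integral kernel}

Multiplying a kernel by a smooth function preserves the class of classical
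pseudodifferential operators of order zero. So $A$ belongs to this class by
Theorem~\ref{thm:P}(a). In particular, $\mathfrak a$ is smooth off the
diagonal.

\begin{lemma}
\label{lem:kernel}
The kernel of $A$ is the bounded function
\begin{equation}
\label{kernel}
\mathfrak a(x,y)=\int_0^\infty\mathfrak h_t(x,y)\,\frac{\dr t}{\sqrt{\pi t}}\,.
\end{equation}
\end{lemma}

\begin{proof}
The substitution $\tau=1/t$ gives
\begin{equation}
\label{gauss}
\int_0^\infty G_t(y)\,\frac{\dr t}{\sqrt{\pi t}}=\frac1{2\pi^2|y|^2}
\qquad(y\ne0).
\end{equation}
Together with \eqref{key} and the decay for $t\ge1$, this shows that
$\int_0^\infty|\mathfrak h_t|\,t^{-1/2}\,\dr t$ is bounded on $M\times M$. By
dominated convergence, the integral in \eqref{kernel} is continuous off the
diagonal.

Next, $\sgn\lambda=\int_0^\infty\lambda e^{-t\lambda^2}(\pi t)^{-1/2}\,\dr t$.
So for a smooth 1-form $u$,
\[
(P_+-P_-)u=\int_0^\infty\curl e^{t\HL}u\;\frac{\dr t}{\sqrt{\pi t}}\,.
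\]
The integral converges uniformly on $M$, because $\curl e^{t\HL}u$ is bounded
and decays exponentially in $t$. Definition~\ref{def:A} says that
$((\mtr Q)f)(x)=[Q(\chi fe^a)]_a(x)$, where $e^a$ is the dual frame. Taking
$u=\chi fe^a$ and applying Fubini's theorem, we obtain \eqref{kernel}.
\end{proof}

\subsection{The order and the principal symbol}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Up to a rapidly decreasing function of $\xi$, the left symbol of $A$ at the
origin of our coordinates is
\[
a(0,\xi)=\int\mathfrak a(x,y)\,\rho(y)\,e^{iy\cdot\xi}\,\dr y.
\]
Substitute \eqref{kernel}. The range $t\ge1$ contributes the Fourier transform
of a smooth compactly supported function, which is rapidly decreasing. For
$t\le1$ we use \eqref{key}. Since $C_{aa}=0$, the first term there has Fourier
transform
\[
-\tfrac16\,C_{ab}\,\partial_{\xi_a}\partial_{\xi_b}e^{-t|\xi|^2}
=-\tfrac23\,t^2\,C_{ab}\,\xi_a\xi_b\,e^{-t|\xi|^2}.
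\]
The second has Fourier transform
$t^{3/2}\widehat R_t(\sqrt t\,\xi)=O\bigl(t^{3/2}(1+t|\xi|^2)^{-3}\bigr)$, so
its contribution is at most a constant times
$\int_0^\infty t\,(1+t|\xi|^2)^{-3}\,\dr t=\frac12|\xi|^{-4}$. As
$\Gamma(5/2)=\frac34\sqrt\pi$, we conclude that, for $|\xi|\to\infty$,
\begin{equation}
\label{symbol}
a(0,\xi)=-\frac{2\,C_{ab}\,\xi_a\xi_b}{3\sqrt\pi}
\int_0^1t^{3/2}e^{-t|\xi|^2}\,\dr t+O(|\xi|^{-4})
=-\frac{C_{ab}\,\xi_a\xi_b}{2|\xi|^5}+O(|\xi|^{-4}).
\end{equation}

Suppose that $A$ has order $m\in\{0,-1,-2\}$. Its principal symbol of degree
$m$ is invariantly defined, and by \eqref{symbol} it vanishes over the
arbitrary point $x$. So $A$ has order $m-1$. Starting from $m=0$ we reach order
$-3$, and then \eqref{symbol} gives the principal symbol. It coincides with
\eqref{Aprin} by the definition of $C_{ab}$.
\end{proof}

\section{The regularised trace}
\label{sec:trace}

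\begin{proof}[Proof of Theorem~\ref{thm:trace}]
(a) Boundedness and smoothness off the diagonal were shown in
Section~\ref{sec:A}. By \eqref{kernel} and \eqref{gauss}, for small $y\ne0$,
\begin{equation}
\label{singularity}
\mathfrak a(x,y)\,\rho(y)=\frac{C_{ab}\,y^ay^b}{12\pi^2|y|^2}
+\int_0^\infty\Bigl[\mathfrak h_t(x,y)\,\rho(y)
-\tfrac16\,C_{ab}\,y^ay^b\,G_t(y)\Bigr]\frac{\dr t}{\sqrt{\pi t}}\,.
\end{equation}
The square bracket does not depend on the choice of frame at $x$, and is
continuous in the pair of points $(x,y)$. Uniformly in this pair, it is $O(1)$
for $t\le1$ by Proposition~\ref{prop:key}, and $O(t^{-3/2})$ for $t\ge1$. Hence
the integral is continuous in a neighbourhood of the diagonal.

By the Gauss lemma, $\dr S_y$ is $\rho(y)$ times the Euclidean area element of
the sphere $|y|=r$. The first term on the right of \eqref{singularity} has
Euclidean mean zero over this sphere, because $C_{aa}=0$. So the limit exists
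and equals the continuous real function
\begin{equation}
\label{psi}
\psi^\loc_{\curl}(x)=\int_0^\infty\mathfrak h_t(x,x)\,\frac{\dr t}{\sqrt{\pi t}}\,.
\end{equation}

(b) For large $\operatorname{Re}s$, termwise integration of \eqref{h} gives the
usual Mellin representation of \eqref{eta},
\[
\eta^\loc_{\curl}(x;s)=\frac1{\Gamma\bigl(\frac{s+1}2\bigr)}
\int_0^\infty t^{(s-1)/2}\,\mathfrak h_t(x,x)\,\dr t.
\]
Uniformly in $x$, the function $\mathfrak h_t(x,x)$ is bounded for $t\le1$,
where it equals $R_t(0)$, and decays exponentially for $t\ge1$. So the
right-hand side and its integral over $M$ are holomorphic for
$\operatorname{Re}s>-1$. Setting $s=0$ and comparing with \eqref{psi} proves
both identities.
\end{proof}

\end{document}
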